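\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Adversarially Robust Streaming\\ for $(k,z)$-Clustering}
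\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Jiang, Krauthgamer, Woodruff, Xie, and Zhou recently showed that the
Euclidean $(k,z)$-clustering cost of every center set can be maintained within a
factor $1\pm\eps$ under adaptively chosen insertions and deletions. Their space
bound is $\tO(kd\poly(\eps^{-1}))$ for $k$-median and $k$-means, and
$\tO(kd^z\eps^{-O(z)})$ in general. We give a short proof of this theorem that
relies on no earlier robust algorithm. Its only external tools are a
Johnson--Lindenstrauss lemma with limited independence and the classical
oblivious sketches for $\ell_1$ estimation and sampling. The algorithm uses its
own cost estimates in place of a robust norm estimator, and all of the geometry is
carried by one explicit smooth map into $\ell_1$. For $z\ge3$, the proof also
lowers $d^z$ to $d^{z-1}$.
\end{abstract}

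\tableofcontents

\section{Introduction}

Fix an integer $z\ge1$. In Euclidean $(k,z)$-clustering, a set $C\subseteq\R^d$
of at most $k$ centers serves a multiset $P\subseteq\R^d$ at cost
\[
  \cost(P,C):=\sum_{x\in P}\dist(x,C)^z,
  \qquad \dist(x,C):=\min_{c\in C}\|x-c\|.
\]
The cases $z=1$ and $z=2$ are $k$-median and $k$-means. In a dynamic geometric
stream~\cite{Ind04}, $P$ evolves through $m$ insertions and deletions of points of
$[\Delta]^d$. A streaming algorithm is \emph{adversarially robust}~\cite{BJWY22}
if it stays correct when every update is chosen after seeing all earlier outputs.

Guo et al.~\cite{GJK26} obtained the first robust $(1+\eps)$-approximation in this
model, with space nearly linear in $kd$ for $z\le2$. Theirs is the only proof of
this result that we know of. It develops a hierarchical geometric primitive and a
robust dimension reduction. It also calls twice on the robust $\ell_1$ estimator of
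Gribelyuk et al.~\cite{GLW26a}, once in a strengthened form, and that estimator is
itself a major recent result. We show that the theorem can be proved in a few pages
without these components.

\subsection{Results}

We use the output guarantee of~\cite{GJK26}.

\begin{definition}[$\eps$-Oracle]
A function $\widehat{\cost}$ is an \emph{$\eps$-oracle} for $P$ if
$\widehat{\cost}(C)\in(1\pm\eps)\cost(P,C)$ for every $C\subseteq\R^d$ with
$1\le|C|\le k$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix an integer $z\ge1$ and let $0<\eps,\delta<1$. There is a streaming algorithm
that processes $m$ adaptively chosen insertions and deletions of points of
$[\Delta]^d$ and reports a function $\widehat{\cost}_t$ after the $t$-th update.
With probability at least $1-\delta$, simultaneously for all $t\in[m]$, this
function is an $\eps$-oracle for the dataset at time $t$. The algorithm uses
\[
  \tO\bigl(k\,d^{\max\{1,z-1\}}\,\eps^{-O(z)}\bigr)
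\]
bits of space, including its random bits.
\end{theorem}

Here $\tO$ suppresses factors polylogarithmic in $kdm\Delta/(\eps\delta)$. The same
algorithm maintains a $(1+\eps)$-approximate center set.

\paragraph{Comparison with Prior Results.}
Theorem~\ref{thm:main} contains the main theorem of~\cite[Theorem~6.1]{GJK26}, and
it saves a factor $d$ when $z\ge3$. As in that theorem, only space is bounded and
the running time is exponential. We do not treat the separate polynomial-time
$O(1)$-approximation of~\cite{GJK26}. Table~\ref{tab:compare} compares the two
proofs.

\begin{table}[ht]
\centering\small
\caption{Steps of the earlier proof and what takes their place}
\label{tab:compare}
\begin{tabular}{p{0.51\textwidth}p{0.41\textwidth}}
\toprule
step in~\cite{GJK26} & this paper\\
\midrule
robust $\ell_1$ estimation~\cite{GLW26a}, to find the current scale
 & a threshold test on our own estimate\\[2pt]
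a batched version of~\cite{GLW26a}, to find a reference
 & a union bound inside an oblivious sketch\\[2pt]
robust dimension reduction, via sub-Weibull tails and Nisan's generator
 & an average over all seeds of a standard family of sign matrices\\[2pt]
hierarchical Lipschitz assignments, telescoping, and clipping
 & a separate randomized rounding for each radius\\[2pt]
sparse references from a linear program, with rounded weights
 & Taylor polynomials with integer moments\\[2pt]
sparse recovery when the optimum is zero & not needed\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

\paragraph{Overall Framework.}
We keep the outer plan of~\cite{GJK26}. If $\mu$ is the frequency vector of $P$,
the cost is written approximately as $\ip{A\mu}{g_C}$, where $A$ is linear and
$g_C$ is bounded. The vector $A\mu$ may be huge, but it is close in $\ell_1$ to a
\emph{reference} vector that has a short description. Once the reference is
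subtracted, $\ell_1$ sampling estimates the rest. For robustness, times are grouped
by scale, and the times of each scale cut the stream into dyadic blocks. Each block
has its own sketch, which stays hidden until the block ends.

\paragraph{New Technique: Self-Certified Checkpoints.}
In~\cite{GJK26}, a robust norm estimator supplies both the reference and the scale.
We need it for neither. The reference is chosen separately for each block, when
that block's sketch is decoded, and this is an oblivious problem. The error of a
block is then a small fraction of the optimal costs at its two endpoints.

It remains to place the endpoints at times when the optimum is at most about a
given threshold $\rho$. The key point is that \emph{the optimum is the minimum of
the very quantities that we are estimating}. We add the estimates of the finished
blocks to an estimate of the updates since the last checkpoint, and we declare a new
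checkpoint if some $C$ has estimated cost at most $\rho$. The test concerns the
whole dataset and involves only $O(\log m)$ blocks, so errors do not accumulate from
one checkpoint to the next. The sketch used for the test is retired at its first
positive answer. Until then all its answers are negative, so the adversary has
nothing to adapt to.

\paragraph{New Technique: A Smooth Embedding without a Hierarchy.}
In place of a telescoping sum we discretize the identity
\[
  \dist(x,C)^z=\int_0^\infty zr^{z-1}\,\mathbf 1[\dist(x,C)\ge r]\,dr.
\]
For each radius $r$, we give $x$ a short random code by projecting it and rounding
the result at precision $\eps r$. The code tells us, up to a small margin, whether
$\dist(x,C)\ge r$. Let $a(x)$ list the weighted \emph{distributions} of these codes.
This is a deterministic vector. The queries $g_C$ are Boolean, so nothing has to be
clipped, and different radii need no relation to one another. If the rounding
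probabilities are smooth, then $a$ has bounded $z$-th derivative in $\ell_1$.
Expanding $a$ around the cluster centers then gives the references.

\subsection{Related Work}

\paragraph{Clustering in Dynamic Streams.}
For oblivious streams, coresets for $k$-median and $k$-means can be maintained in
$\tO(k\poly(d/\eps))$ space~\cite{BFL17,SYZ18}. For adaptive streams, the result
preceding~\cite{GJK26} was an $O(d\log\Delta)$-approximation for
$k$-median~\cite{GLW26a}. Besides the framework above, we take from~\cite{GJK26} the
ideas of averaging over projections, of assigning points smoothly to a grid, and of
cancelling moments of degree below $z$. Their reduction to finitely many queries is
the second case of our Lemma~\ref{lem:real}. Searching a norm sketch for a nearby
succinct vector goes back at least to Backurs et al.~\cite{BIRW16}. Writing a
geometric cost as a sum of counts at geometrically spaced radii is also standard;
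see, e.g.,~\cite{FIS08}.

\paragraph{Adversarially Robust Streaming.}
Polylogarithmic-space robust estimators for frequency moments under deletions were
found recently~\cite{GLW26b,GLW26a,GLL26}, using an estimator--corrector--learner
framework. Retiring a sketch as soon as it changes the output is the sketch-switching
idea of Ben-Eliezer et al.~\cite{BJWY22}. Summing estimates over dyadic blocks
appears in private counting~\cite{DNPR10} and in the difference estimators of
Woodruff and Zhou~\cite{WZ21}. The version with one binary counter per scale is
from~\cite{GJK26}. See~\cite{WZ26} for a survey.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $e_i$ for the $i$-th unit vector. A
dataset is identified with its nonnegative integer frequency vector $\mu$, so that
$\cost(\mu,C)=\sum_x\mu_x\dist(x,C)^z$. The adversary sees the outputs but not the
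algorithm's memory, and it makes legal updates whatever those outputs are. Our
algorithm works with bit strings. Real arithmetic, which~\cite{GJK26} also allows,
is needed only to evaluate a reported oracle at a query with real coordinates.

The constants in $O(\cdot)$ and the logarithmic factors in $\tO(\cdot)$ may depend on
$z$. The degree of $\poly(\cdot)$ and the constant in an exponent $O(z)$ are
absolute. We use the usual multi-index notation $|\alpha|$, $\alpha!$, $x^\alpha$,
$\partial^\alpha$, and $\partial_v$ is the derivative in direction $v$.

The proof uses two classical facts, both about non-adaptive inputs.

\begin{fact}[{\cite[Theorem~2.2]{CW09}; see also~\cite[Theorem~6]{KN10}}]\label{fact:jl}
For $0<\eps,\gamma<1/2$ there are $p=O(\eps^{-2}\log(1/\gamma))$ and a multiset
$\cM$ of matrices in $\{\pm1\}^{p\times d}$ such that, for every $v\in\R^d$,
\[
  \Pr_{G\in\cM}\bigl[\|Gv\|\in(1\pm\eps)\sqrt p\,\|v\|\bigr]\ge1-\gamma.
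\]
It suffices that the entries be $O(\log(1/\gamma))$-wise independent uniform signs.
Hence $\cM$ can be indexed by seeds of $O(\log(1/\gamma)\log(pd))$ bits, with each
entry computable in space linear in the seed length.
\end{fact}

\begin{fact}[{\cite{KNW10} and~\cite[Theorem~1]{JST11}}]\label{fact:l1}
Let $y\in\Z^N$ be given by a fixed stream of coordinate updates, where $N$, the
stream length, and the magnitudes of all intermediate entries are at most $2^b$. For
$0<\eta<1/2$ there are two linear sketches, each using $\poly(b/\eta)$ bits including
its random seed, with the following outputs.
\begin{enumerate}[(i),nosep]
\item A \emph{norm sketch} outputs a number that lies in $(1\pm\eta)\|y\|_1$ with
probability at least $2/3$.
\item A \emph{sampler} outputs a vector in $\{0,\pm e_1,\dots,\pm e_N\}$. If
$y\ne0$, its law is within total variation distance $\eta$ of the law of
$\sgn(y_i)e_i$, where $i$ has probability $|y_i|/\|y\|_1$.
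\end{enumerate}
\end{fact}

To obtain this form of (ii), note that the sampler of~\cite{JST11} has relative error
$O(\eta)$, fails with probability at most $\eta$, and also approximates $y_i$, which
gives the sign. Its remaining errors are an arbitrarily small inverse polynomial in
the dimension. We pad the dimension to $\lceil 2^b/\eta\rceil$, output $0$ on a
failure or a padding index, and rescale $\eta$.

\section{Construction of a Smooth Embedding}\label{sec:embed}

In this section, points and centers lie in an integer grid
$\cY:=\{-R,\dots,R\}^d$, and $\cC$ is the family of nonempty subsets of $\cY$ of size
at most $k$. We assume that $1/\eps\ge10$ is an integer, and $\tO$ also hides powers
of $\log R$.

\begin{lemma}\label{lem:embed}
There are a $z$ times continuously differentiable map $a:\R^d\to\R_{\ge0}^N$ and
vectors $g_C\in\{0,1\}^N$, for $C\in\cC$, with the following properties.
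\begin{enumerate}[(i)]
\item $\ip{a(x)}{g_C}\in(1\pm O(\eps))\dist(x,C)^z$ for all $x\in\cY$ and $C\in\cC$.
\item $\|\partial_v^za(x)\|_1\le\Lambda\|v\|^z$ for all $x,v\in\R^d$, where
$\Lambda=\tO(\eps^{-3z-1})$.
\item There is a positive integer $Q$ such that
$Q\,\partial^\alpha a(x)/\alpha!\in\Z^N$ for all $x\in\cY$ and $|\alpha|<z$. The
numbers $N$ and $Q$ and the entries of these vectors have $\tO(\eps^{-3})$ bits. Each
such entry, and each entry of $g_C$, is computable in $\tO(\eps^{-3})$ bits of
workspace.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a smooth version of randomized rounding. Let
\[
  \theta(t):=\sum_{i=z+1}^{2z+1}\binom{2z+1}{i}t^i(1-t)^{2z+1-i},
  \qquad
  \beta(t):=\begin{cases}\theta(1-|t|)&|t|\le1,\\0&|t|>1.\end{cases}
\]
The polynomial $\theta$ is the classical smoothstep. It is divisible by $t^{z+1}$ and
satisfies $\theta(t)+\theta(1-t)=1$. So its derivatives of orders $1,\dots,z$ vanish
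at $0$ and at $1$, and $\beta$ is $z$ times continuously differentiable. Also
$\beta\ge0$ and $\sum_{u\in\Z}\beta(t-u)=1$. To \emph{round} a real number $t$ is to
choose the integer $u$ with probability $\beta(t-u)$. This moves $t$ by less than $1$.

\paragraph{Construction.}
Let $r_j:=(1+\eps)^j$ and $s_j:=\eps r_j$ for $0\le j\le J$, where
$J=\tO(\eps^{-1})$ is the least index with $r_J\ge2dR$. Put $w_0:=1$ and
$w_j:=r_j^z-r_{j-1}^z$, so that
\begin{equation}\label{eq:weights}
  w_0+\dots+w_j=r_j^z.
\end{equation}
Take $\cM$ and $p=\tO(\eps^{-2})$ from Fact~\ref{fact:jl} with
$\gamma:=\eps/(kr_J^z)$. The \emph{$j$-th code} of $x$ is the random pair $(G,u)$,
where $G\in\cM$ is uniform and $u\in\Z^p$ is obtained by rounding the coordinates of
$Gx/s_j$ independently. We let $a(x)$ list the probabilities of all codes, weighted
by $w_j$, and we let $g_C$ mark the codes that look far from $C$:
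\begin{align*}
  a(x)_{j,G,u}&:=\frac{w_j}{|\cM|}\prod_{i=1}^p
      \beta\Bigl(\frac{(Gx)_i}{s_j}-u_i\Bigr),\\
  (g_C)_{j,G,u}&:=\mathbf 1\bigl[\dist(s_ju,GC)\ge(1-2\eps)r_j\sqrt p\,\bigr].
\end{align*}
We keep the coordinates with $\|u\|_\infty\le dR/\eps+1$. These include all possible
codes of points of $\cY$.

\paragraph{Proof of (i).}
Let $D:=\dist(x,C)$, and let $\pi_j$ be the probability that the $j$-th code of $x$ is
marked. Then $\ip{a(x)}{g_C}=\sum_jw_j\pi_j$. Every code of $x$ satisfies
$\|s_ju-Gx\|\le\eps r_j\sqrt p$. In particular, if $D=0$ then no code of $x$ is
marked, and (i) holds.

Otherwise $1\le D\le r_J$. With probability at least $1-k\gamma$, the event in
Fact~\ref{fact:jl} holds for $x-c$ for all $c\in C$, and then
\[
  (1-\eps)D-\eps r_j\le\dist(s_ju,GC)/\sqrt p\le(1+\eps)D+\eps r_j.
\]
Hence $\pi_j\ge1-k\gamma\ge 1-\eps$ if $r_j\le D$, and $\pi_j\le k\gamma$ if
$r_j\ge D/(1-4\eps)$. By~\eqref{eq:weights},
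\[
  (1-\eps)\Bigl(\frac D{1+\eps}\Bigr)^z
  \le\sum_jw_j\pi_j
  \le\Bigl(\frac D{1-4\eps}\Bigr)^z+k\gamma r_J^z.
\]
The last term equals $\eps\le\eps D^z$, which proves (i).

\paragraph{Proof of (ii).}
Let $\beta_*:=2\max_{1\le q\le z}\|\beta^{(q)}\|_\infty\ge1$, which depends only on
$z$. For every real $t$, the sum $\sum_{u\in\Z}|\beta^{(q)}(t-u)|$ equals $1$ if
$q=0$ and is at most $\beta_*$ if $1\le q\le z$. So for $\xi,\zeta\in\R^p$, the
product rule gives
\[
  \sum_{u\in\Z^p}\Bigl|\partial_\zeta^z\prod_{i}\beta(\xi_i-u_i)\Bigr|
  \le\sum_{|\alpha|=z}\frac{z!}{\alpha!}\prod_{i}
     \Bigl(|\zeta_i|^{\alpha_i}\sum_{u_i\in\Z}
       |\beta^{(\alpha_i)}(\xi_i-u_i)|\Bigr)
  \le\beta_*^z\|\zeta\|_1^z.
\]
Apply this with $\xi=Gx/s_j$ and $\zeta=Gv/s_j$, and use $w_j\le(s_j/\eps)^z$, to get
\[
  \|\partial_v^za(x)\|_1\le(J+1)(\beta_*/\eps)^z\;\E_{G}\|Gv\|_1^z.
\]
We always have $\|Gv\|_1\le p\sqrt d\,\|v\|$, and with probability at least
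$1-\gamma$ we have $\|Gv\|_1\le\sqrt p\,\|Gv\|\le2p\|v\|$. Since
$\gamma d^{z/2}\le1$, the expectation is at most $(3p\|v\|)^z$. Thus (ii) holds with
$\Lambda:=(J+1)(3\beta_*p/\eps)^z$.

\paragraph{Proof of (iii).}
A triple $(j,G,u)$ has $\tO(\eps^{-2})$ bits, which bounds $\log N$. Write
$E:=1/\eps$. Then $w_j\in E^{-zJ}\Z$ and $1/s_j\in(E+1)^{-J}\Z$. At every point,
$\beta$ agrees to order $z$ with an integer polynomial of degree at most $2z+1$. So
at every point, each coordinate of $Qa$ agrees to order $z$ with an integer polynomial
in $x$, where
\[
  Q:=|\cM|\,E^{zJ}(E+1)^{(2z+1)pJ},\qquad \log Q=\tO(\eps^{-3}).
\]
The Taylor coefficients of such a polynomial at an integer point are integers. By the
product rule, an entry of $\partial^\alpha a(x)$ is $w_js_j^{-|\alpha|}/|\cM|$ times a
signed sum of $p^{|\alpha|}$ products of $p$ values of $\beta$ and its derivatives.
Adding these one at a time in exact arithmetic gives the size and workspace bounds. An
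entry of $g_C$ is found by comparing squared distances, which are rational.
\end{proof}

\paragraph{References.}
For a dataset $\mu$ on $\cY$, put $A\mu:=\sum_x\mu_xa(x)$. Let $\cV$ consist of all
vectors
\begin{equation}\label{eq:ref}
  \sum_{i=1}^k\sum_{|\alpha|<z}\kappa_{i,\alpha}\frac{\partial^\alpha a(c_i)}{\alpha!},
  \qquad c_i\in\cY,\quad \kappa_{i,\alpha}\in\Z,\quad
  |\kappa_{i,\alpha}|\le m(2R)^{z-1}.
\end{equation}
There are $O(d^{z-1})$ multi-indices with $|\alpha|<z$. A member of $\cV$ is therefore
described by $\tO(kd+kd^{z-1})$ bits.

\begin{lemma}\label{lem:ref}
For every dataset $\mu$ of at most $m$ points of $\cY$ and every $C\in\cC$, some
$\nu\in\cV$ satisfies $\|A\mu-\nu\|_1\le\Lambda\cost(\mu,C)$.
\end{lemma}

\begin{proof}
List $C$ as $c_1,\dots,c_k$, with repetitions if needed. Partition $\supp\mu$ into
clusters $P_1,\dots,P_k$ by nearest center, and let $\nu$ be the
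vector~\eqref{eq:ref} with $\kappa_{i,\alpha}:=\sum_{x\in P_i}\mu_x(x-c_i)^\alpha$. For
$x\in P_i$, Taylor's theorem on the segment from $c_i$ to $x$ and
Lemma~\ref{lem:embed}(ii) give
\[
  \Bigl\|a(x)-\sum_{|\alpha|<z}(x-c_i)^\alpha
     \frac{\partial^\alpha a(c_i)}{\alpha!}\Bigr\|_1\le\Lambda\|x-c_i\|^z.
\]
Multiply by $\mu_x$ and sum over $x$.
\end{proof}

\section{Robust Inner Products with Relative Error}\label{sec:robust}

This section uses no geometry. Call a nonempty family of vectors in $\Z^N$
\emph{$(S,b)$-explicit} if $N$ and the magnitudes of all entries are at most $2^b$,
the members have $S$-bit names, and $S\poly(b)$ bits suffice to enumerate the names
and to compute any entry of a named member. Throughout the section,
$\cG\subseteq\{0,1\}^N$ and $\cV\subseteq\Z^N$ are arbitrary $(S,b)$-explicit
families, and
\[
  \Phi(y):=\min_{g\in\cG}\ip yg.
\]
To \emph{output a vector} means to produce a description from which its inner product
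with any $g\in\cG$ can be computed within the stated space bound.

\begin{lemma}\label{lem:robust}
Let $\Lambda\ge1$, $m\le2^b$ and $0<\eps,\delta<1$. Suppose that $y_0=0$ and an
adaptive adversary chooses $y_1,\dots,y_m\in\{0,\dots,2^b\}^N$, listing the
coordinates of $y_t-y_{t-1}$ at step $t$, subject to
\begin{equation}\label{eq:promise}
  \min_{\nu\in\cV}\|y_t-\nu\|_1\le\Lambda\,\Phi(y_t)\qquad(0\le t\le m).
\end{equation}
There is an algorithm using $(S+\log(1/\delta))\poly(b\Lambda/\eps)$ bits that outputs
a vector $\hat y_t$ after each step such that, with probability at least $1-\delta$,
\[
  \forall t\in[m],\ g\in\cG,\qquad
  |\ip{\hat y_t-y_t}{g}|\le\eps\,\Phi(y_t)\le\eps\ip{y_t}{g}.
\]
\end{lemma}

The building block is the following oblivious sketch. It follows from
Fact~\ref{fact:l1} by a union bound, which is carried out in
Appendix~\ref{app:oblivious}.

\begin{lemma}\label{lem:oblivious}
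Let $0<\eta,\delta'<1$, and let $y\in\Z^N$ be given by a fixed stream whose length and
intermediate entries are bounded by $2^{O(b)}$. There is a sketch using
$(S+\log(1/\delta'))\poly(b/\eta)$ bits that outputs a vector $\hat y$ such that, with
probability at least $1-\delta'$,
\begin{equation}\label{eq:oblivious}
  \forall g\in\cG,\qquad
  |\ip{\hat y-y}{g}|\le\eta\min_{\nu,\nu'\in\cV}\|y-(\nu-\nu')\|_1.
\end{equation}
Computing the output is deterministic and leaves the sketch unchanged.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Write $\Phi_t:=\Phi(y_t)$, which is an integer between $0$ and $2^{2b}$. All sketches
below are independent instances of Lemma~\ref{lem:oblivious}, with parameters given by
\[
  \ell:=\lfloor\log_2m\rfloor+1,\qquad
  \eta:=\frac{\eps}{5\Lambda(4\ell+2)},\qquad
  \delta':=\frac{\delta}{(2b+3)\ell(m+1)m}.
\]

\paragraph{Algorithm: Initialization.}
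We run a \emph{tracker} for each threshold $\rho\in\{0,1,2,4,\dots,2^{2b+1}\}$. A
tracker holds a counter $q$, \emph{open} sketches $O_0,\dots,O_{\ell-1}$, and
\emph{frozen} vectors $F_0,\dots,F_{\ell-1}$. Initially $q=0$, the sketches are empty,
and the vectors are zero.

\paragraph{Algorithm: Updates.}
At step $t$ we do the following.
\begin{enumerate}
\item Feed $y_t-y_{t-1}$ to all open sketches of all trackers.
\item Each tracker $\rho$ forms the vector
\[
  T_\rho:=(\text{output of }O_0)+\sum_{j:\ \text{bit $j$ of $q$ is }1}F_j,
\]
and it \emph{accepts} step $t$ if $\Phi(T_\rho)\le\rho$.
\item Output $\hat y_t:=T_\rho$ for the least accepting $\rho$, or $0$ if no tracker
accepts.
\item Each accepting tracker increments $q$. Then, for every $j<\ell$ with
$2^j\mid q$, it \emph{closes} $O_j$: it stores the output of $O_j$ as $F_j$ and
replaces $O_j$ by an empty sketch with fresh randomness.
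\end{enumerate}

Fix a tracker, let $\tau_1<\tau_2<\cdots$ be the steps it accepts, and put
$\tau_0:=0$. These are its \emph{checkpoints}. For a multiple $i$ of $2^j$, the
\emph{block} $(\rho,j,i)$ is the instance of $O_j$ opened after step $\tau_i$. It
receives the steps in $(\tau_i,\tau_{i+2^j}]$. If bit $j$ of $q$ is $1$, then $F_j$
comes from the block running from checkpoint number
$2^{j+1}\lfloor q/2^{j+1}\rfloor$ to checkpoint number $2^j\lfloor q/2^j\rfloor$. So
the frozen blocks used in $T_\rho$ partition $(0,\tau_q]$, while $O_0$ covers
$(\tau_q,t]$.

\paragraph{Analysis: Robustness.}
Imagine that every potential block receives its random string in advance. Fix one
block $B=(\rho,j,i)$, and fix the coins of the adversary and the strings of all other
blocks. We define a \emph{shadow execution} that never reads $B$. If $j=0$, it differs
from the real execution in that tracker $\rho$ rejects every step during which $B$ is
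open. If $j>0$, it is the real execution, halted as soon as tracker $\rho$ accepts the
step that closes $B$. In either case, the stream fed to $B$ in the shadow execution is
fixed and does not depend on the string of $B$.

Now consider the real execution at a step when $B$ is open and does not close. If
$j>0$, then $B$ is not read. If $j=0$, then tracker $\rho$ rejects, so it keeps its
counter and supplies no output. By induction on $t$, the two executions have the same
outputs before the step at which $B$ closes, and hence the same updates through that
step. (If $B$ never closes, they agree throughout.) The real input of $B$ is therefore
a prefix of a fixed stream.

Apply Lemma~\ref{lem:oblivious} to the at most $m$ prefixes of this stream that end
with a complete step, and take a union bound over the at most $(2b+3)\ell(m+1)$
potential blocks. With probability at least $1-\delta$, every output ever computed
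from a block satisfies~\eqref{eq:oblivious}. Assume this from now on. If $\hat y$ is
the output at step $t$ of a block opened after step $\tau$, then~\eqref{eq:promise}
and the triangle inequality give
\begin{equation}\label{eq:block}
  \forall g\in\cG,\qquad
  |\ip{\hat y-(y_t-y_\tau)}{g}|\le\eta\Lambda(\Phi_\tau+\Phi_t).
\end{equation}

\paragraph{Analysis: Accuracy.}
We show by induction that every checkpoint $\tau$ of tracker $\rho$ has
$\Phi_\tau\le2\rho$. This holds for $\tau_0=0$. Suppose that it holds for all
checkpoints before step $t$. Summing~\eqref{eq:block} over the at most $\ell$ frozen
blocks and the one open block in $T_\rho$ gives
\begin{equation}\label{eq:tracker}
  \forall g\in\cG,\qquad
  |\ip{T_\rho-y_t}{g}|\le\eta\Lambda\bigl((4\ell+2)\rho+\Phi_t\bigr)
  \le\frac\eps5(\rho+\Phi_t).
\end{equation}
In particular, $|\Phi(T_\rho)-\Phi_t|\le(\rho+\Phi_t)/5$. If the tracker accepts, then
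$\Phi_t\le\rho+(\rho+\Phi_t)/5$, and so $\Phi_t\le2\rho$. This completes the
induction. Thus~\eqref{eq:tracker} holds for all trackers at all steps.

Conversely, if $\rho\ge2\Phi_t$, then $\Phi(T_\rho)\le\rho/2+3\rho/10\le\rho$ and the
tracker accepts. There is a threshold with $2\Phi_t\le\rho\le4\Phi_t$; when $\Phi_t=0$
it is $\rho=0$. So the least accepting threshold is at most $4\Phi_t$,
and~\eqref{eq:tracker} bounds the error of $\hat y_t$ by $\eps\Phi_t$.

\paragraph{Analysis: Space.}
At any time we store $O(b\ell)=O(b^2)$ sketches and vectors, and
$\log(1/\delta')=\log(1/\delta)+O(b)$. The value $\Phi(T_\rho)$ is computed by
enumerating $\cG$. The bound now follows from Lemma~\ref{lem:oblivious}.
\end{proof}

\section{Main Theorem: Robust Cost Oracle}\label{sec:main}

It suffices to maintain an $O(\eps)$-oracle, and we may assume that $1/\eps$ is an
integer larger than a suitable constant depending on $z$. Multiply all points and
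queries by $h:=md/\eps$, which multiplies all costs by $h^z$. The data points are now
integer points of norm at most $M:=hd\Delta$, and distinct data points are at distance
at least $h$. Define $\cY$ and $\cC$ as in Section~\ref{sec:embed}, with $R:=3M/\eps$.
We first check that it is enough to answer the queries in $\cC$.

\begin{lemma}\label{lem:real}
Let $\mu$ be such a rescaled dataset, with $n\le m$ points. Given $n$ and a function
$H$ with $H(C)\in(1\pm O(\eps))\cost(\mu,C)$ for all $C\in\cC$, one can
deterministically evaluate an $O(\eps)$-oracle for $\mu$ using $\tO(kd)$ further bits.
\end{lemma}

\begin{proof}
If $n=0$, answer $0$. Otherwise, note that $H(C)=0$ exactly when
$\supp\mu\subseteq C$.

Suppose first that $H$ vanishes somewhere on $\cC$. Then the smallest set on which it
vanishes is $\supp\mu$. For $x\in\supp\mu$, let $C_x\in\cC$ be obtained from
$\supp\mu$ by replacing $x$ with $x+e_1$. Then $\cost(\mu,C_x)=\mu_x$. So we may answer
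any query $C\subseteq\R^d$ by $\sum_{x\in\supp\mu}H(C_x)\dist(x,C)^z$.

In the remaining case $|\supp\mu|>k$. Given a query $C$, let $\lambda:=\dist(0,C)$. If
$\lambda\ge M/\eps$, then every data point is at distance $(1\pm\eps)\lambda$ from $C$,
and we answer $n\lambda^z$. Otherwise, a center that is nearest to some data point has
norm at most $\lambda+2M\le R$. Discard the centers of norm greater than $R$, move the
others to nearest integer points to obtain $C'\in\cC$, and answer $H(C')$. The distance
of each data point to the centers changes by at most $\sqrt d$, so Minkowski's
inequality gives
\[
  \bigl|\cost(\mu,C')^{1/z}-\cost(\mu,C)^{1/z}\bigr|\le n^{1/z}\sqrt d\le\eps h.
\]
Two distinct data points share a nearest center in $C$, so
$\cost(\mu,C)^{1/z}\ge h/2$. Hence $\cost(\mu,C')\in(1\pm2\eps)^z\cost(\mu,C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_t$ be the rescaled dataset after $t$ updates, and take $a$, $g_C$, $\Lambda$,
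$Q$, $A$ and $\cV$ from Section~\ref{sec:embed}. We keep an exact count of the points,
and we run the algorithm of Lemma~\ref{lem:robust} on $y_t:=QA\mu_t$, with queries
$\cG:=\{g_C:C\in\cC\}$ and references $Q\cV$. To insert or delete $x$, we list the
coordinates of $\pm Qa(x)$. By Lemma~\ref{lem:embed}(iii) and~\eqref{eq:ref}, the
vectors $y_t$ are nonnegative and integral, and the size and explicitness conditions
hold with
\[
  S=\tO\bigl(kd^{\max\{1,z-1\}}\bigr),\qquad b=\tO(\eps^{-3}).
\]

To verify~\eqref{eq:promise}, let $C\in\cC$ minimize $\ip{y_t}{g_C}$. By
Lemma~\ref{lem:ref} and Lemma~\ref{lem:embed}(i), some $\nu\in\cV$ satisfies
\[
  \|y_t-Q\nu\|_1\le Q\Lambda\cost(\mu_t,C)\le2\Lambda\ip{y_t}{g_C}=2\Lambda\Phi(y_t).
\]
So Lemma~\ref{lem:robust} applies with parameter $2\Lambda$. With probability at least
$1-\delta$, for all $t\in[m]$ and $C\in\cC$,
\[
  H_t(C):=\ip{\hat y_t}{g_C}/Q\in(1\pm\eps)\ip{A\mu_t}{g_C}
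  \subseteq(1\pm O(\eps))\cost(\mu_t,C).
\]
We report the oracle that Lemma~\ref{lem:real} builds from $H_t$. It is determined by
$\hat y_t$ and the number of points, so it tells the adversary nothing beyond what
Lemma~\ref{lem:robust} allows. The space is
\[
  (S+\log(1/\delta))\poly(b\Lambda/\eps)
  =\tO\bigl(kd^{\max\{1,z-1\}}\eps^{-O(z)}\bigr).\qedhere
\]
\end{proof}

To maintain a center set as well, report a minimizer of $H_t$ over $\cC$. It has cost
zero if $|\supp\mu_t|\le k$. Otherwise it is a $(1+O(\eps))$-approximation, because
optimal centers may be taken in the convex hull of the data and then rounded as in
Lemma~\ref{lem:real}.

\section*{AI Disclosure}
This paper was written by an AI system. Its proofs have not been refereed or formally
verified.

\appendix

\section{Proof of Lemma~\ref{lem:oblivious}}\label{app:oblivious}

\begin{proof}
We prove~\eqref{eq:oblivious} for $\eta<1/2$ with $12\eta$ in place of $\eta$; the
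lemma follows by rescaling. Keep $K=\Theta(\eta^{-2}(S+\log(1/\delta')))$ independent
copies of each sketch in Fact~\ref{fact:l1}. To decode, enumerate the differences
$w=\nu-\nu'$ with $\nu,\nu'\in\cV$. For each $w$, feed $-w$ to temporary duplicates of
the sketches, so that they represent $y-w$. Let $L_w$ be the median of the $K$ norm
estimates, and let $u_w$ be the average of the $K$ sampler outputs. Choose $w$
minimizing $L_w$, and output
\[
  \hat y:=w+L_wu_w.
\]

For a fixed $w$, a Chernoff bound gives $L_w\in(1\pm\eta)\|y-w\|_1$ except with
probability $e^{-\Omega(K)}$. Now fix $w\ne y$ and $g\in\cG$. The inner product of one
sampler output with $g$ lies in $[-1,1]$, and its mean is within $2\eta$ of
$\ip{y-w}{g}/\|y-w\|_1$. By Hoeffding's inequality, $\ip{u_w}{g}$ is within $3\eta$ of
this ratio except with probability $2e^{-\eta^2K/2}$. There are at most $2^{3S}$ pairs
$(w,g)$, so all these bounds hold together with probability at least $1-\delta'$. In
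that event, since $|\ip{u_w}{g}|\le1$,
\[
  \forall w,\ \forall g\in\cG,\qquad
  |\ip{w+L_wu_w-y}{g}|\le4\eta\|y-w\|_1.
\]
This includes the case $w=y$, where $L_w=0$. The chosen $w$ minimizes $\|y-w\|_1$ up
to a factor $(1+\eta)/(1-\eta)\le3$, which gives the error bound.

The output is described by the names of $\nu$ and $\nu'$, the number $L_w$, and $K$
signed indices. Its inner product with $g$ is computed by one scan over the $N$
coordinates. The sketches, this description, and the workspace all fit in
$K\poly(b/\eta)$ bits.
\end{proof}

\end{document}
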